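# Thresholds and Multiple Phase Transitions for Wilson Loops of Klebanov-Strassler like Backgrounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically when source branes cause first order phase transitions in the quark-antiquark potential of rotated wrapped D5 backgrounds. It was conjectured that every source profile starting at a radius $\rho_*>0$ gives a transition once the infrared parameter $h_1$ is large enough. We find instead a universal threshold $\rho_c$, with $1\le\rho_c<1.85$. Above it every admissible profile gives a transition at large $h_1$, and below it the standard bump profile gives none. We also exhibit profiles with no transition for any $h_1$, which disproves the conjecture. Finally, we construct profiles with arbitrarily many, and with infinitely many, transitions of the ground state.

## 1 Introduction

In gauge-gravity duality, the rectangular Wilson loop is computed by a string hanging from the boundary [1]. Its energy $E(L)$ is the potential of a static quark pair at separation $L$. In a background with more than one scale, several strings can have the same $L$. The potential may then have a kink, which is a first order phase transition.

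We consider the backgrounds of [2]. They are obtained from wrapped D5 solutions [3] by adding $N_f$ smeared sources with a radial profile $S(\rho)$ [4] and applying the U-duality rotation of [5]. They generalise the Klebanov-Strassler solution and its baryonic branch [6]. For a given profile, they are labelled by the infrared slope $h_1$ of the function $P$ that solves the master equation.

Warschawski [7] computed their Wilson loops numerically. He found transitions when the sources start at $\rho_*>0$ and $h_1$ is large, and conjectured that this happens for every acceptable profile and every $\rho_*>0$. He also gave examples with two transitions, suggested that any number is possible, and asked for a derivation of the conditions involved.

Related transitions appear in [8, 9, 10]. For walking solutions without sources, [10] observed numerically that the transition needs a long enough walking region. The general analytic tools are a formula for $dL/d\rho_0$ [11] and the resulting sufficient condition for monotonicity [12]. Multiple transitions of the entanglement entropy were studied numerically in [13], which points out that a transition can be hidden on a branch that is not the ground state. As far as we know, the questions of [7] have remained open.

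We prove the following for the full nonlinear master equation, counting only transitions of the ground state.

1. There is a number $\rho_c$, independent of $S$, $N_f$ and $N_c$, such that every admissible profile with $\rho_*>\rho_c$ has a transition for all large $h_1$ (Theorem 1).
2. The threshold is sharp. For $\rho_*<\rho_c$, the bump profile of [7] has no transition at large $h_1$ (Theorem 2).
3. For every $\rho_*<1/2$ there are acceptable profiles with no transition for any $h_1$, so the conjecture is false (Theorem 3).
4. Monotone profiles give arbitrarily many transitions, and a single decaying profile can give infinitely many (Theorems 4 and 5).

Section 2 collects general facts about the string, and Section 3 describes the backgrounds. Section 4 treats the threshold and the conjecture, and Section 5 treats multiple transitions. Section 6 concludes. Two appendices contain inequalities for explicit functions.

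## 2 General Theory

As in [7], we use classical strings at a fixed point of the internal space. We set $\tau=2\rho$ and write a dot for $d/d\tau$. In the string frame, let

$$f^2=g_{tt}g_{xx}=\frac1H,\qquad g^2=g_{tt}g_{\rho\rho}.$$

In our backgrounds $H$ decreases strictly to zero, and $\dot H=O(\tau)$ at the origin. A string with tip at $\tau_0$ has length

$$L(\tau_0)=\int_{\tau_0}^\infty\frac{gH\,d\tau}{\sqrt{H_0-H}},\qquad H_0=H(\tau_0).\tag{1}$$

This diverges as $\tau_0\to0$. With $f=H_0^{-1/2}$, the renormalised energy is

$$E=fL-K(f),\qquad K(f)=\int_0^\infty g\Big(1-\sqrt{(1-f^2H)_+}\Big)d\tau,\qquad \frac{dK}{df}=L(\tau_0).\tag{2}$$

Following [9, 13], we introduce the local length $Y=\pi g/\dot f=2\pi gH^{3/2}/|\dot H|$ for a radial coordinate $\tau$. Since $\tau=2\rho$, the normalisation that belongs to (1) is half of this, and we use it from now on:

$$Y=\frac{\pi gH^{3/2}}{|\dot H|}.$$

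Regarding $Y$ as a function of $H$ and substituting $H=tH_0$ in (1) gives

$$L=\frac1\pi\int_0^1\frac{Y(tH_0)\,dt}{\sqrt{t(1-t)}},\qquad 
\frac{dL}{d\tau_0}=\frac{|\dot H(\tau_0)|}{\pi H_0}\int_{\tau_0}^\infty\frac{\dot Y\sqrt H\,d\tau}{\sqrt{H_0-H}}.\tag{3}$$

The second formula is that of [11]. We use it only where $\dot Y$ is bounded in the UV and $|\dot H|/H$ has a positive limit. The first formula shows that $\dot Y<0$ everywhere makes $L$ strictly decreasing, which is the criterion of [12]. There is then at most one string of each length, and no transition.

A *ground state* is a string of lowest energy among those of a given length. A *transition* is a length with two different ground states, so that the force $dE/dL=f$ jumps. The next lemma is a precise form of the Maxwell construction used in [8, 9]. Let $L_{\min}=\limsup_{f\to\infty}K(f)/f$.

**Lemma 1.** Ground states exist for all $L>L_{\min}$, and their tips tend to $0$ as $L\to\infty$. Suppose that $\tau_a<\tau_b$ and $L(\tau_a)<L(\tau_b)$. Suppose also that $L_{\min}<L_-<L_+$, that all ground states of length $L_-$ have $\tau_0>\tau_b$, and that all those of length $L_+$ have $\tau_0<\tau_a$. Then there is a transition in $(L_-,L_+)$.

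*Proof.* Fix $L>L_{\min}$ and consider $fL-K(f)$ on $f\ge f(0)$. By (2), its critical points are the strings of length $L$, and its critical values are their energies. It decreases near $f(0)$ and tends to $+\infty$. Its minimisers are therefore exactly the ground states, and they approach $f(0)$ as $L\to\infty$.

Minimisers $f_1,f_2$ at lengths $L_1,L_2$ satisfy $(f_1-f_2)(L_1-L_2)\le0$. So $\tau_a$ and $\tau_b$ cannot both be ground states. If the minimiser were unique throughout $(L_-,L_+)$, it would be continuous in $L$ and would pass through both points. ∎

## 3 Towards the Background

### 3.1 The master equation

We measure $P$ and $Q$ in units of $N_c$ and define

$$\lambda=\frac{h_1}{2N_c},\qquad \sigma=\frac{N_fS}{2N_c},\qquad c=\coth\tau .$$

A profile is *admissible* if it is $C^2$, obeys $0\le\sigma\le1$, vanishes on $[0,\tau_*]$ with $\tau_*=2\rho_*>0$, and is positive just above $\tau_*$. The background functions are [2, 4, 7]

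$$Q=c\int_0^\tau(1-\sigma)\tanh^2x\,dx,\qquad w=e^{2k}=\dot P+\sigma,\qquad e^{4\Phi}\propto\frac{\sinh^2\tau}{(P^2-Q^2)\,w}.$$

It is convenient to introduce

$$n=\sigma P+Q\dot Q,\qquad \phi=\frac{n}{P^2-Q^2},\qquad X=\frac{2Pw}{P^2-Q^2},\qquad\theta=\frac{Q^2}{P^2}.$$

The master equation then reads

$$\frac{\dot w}{w}=2c-X-2\phi ,\tag{4}$$

and it implies $\dot\Phi=\phi$. A solution is *regular* if $P=\lambda\tau+O(\tau^3)$ at the origin, $P>Q$ and $w>0$ for all $\tau>0$, and $\Phi$ is bounded. We normalise $\Phi(\infty)=0$. After the rotation,

$$H=e^{-2\Phi}-1,\qquad g=e^\Phi\sqrt w .$$

Let $Q_0=\tau c-1$ be the sourceless $Q$. We have $0<Q\le Q_0$ and

$$n=\sigma(P-Q\tanh\tau)+Q\Big(\tanh\tau-\frac{Q}{\sinh\tau\cosh\tau}\Big).\tag{5}$$

The last bracket lies between $\dot Q_0>0$ and $1$. Hence $n>0$, and $H$ is decreasing.

Define the operator $\langle F\rangle(\tau)=\sinh^{-2}\tau\int_0^\tau F(x)\sinh^2x\,dx$, so that $\langle1\rangle=\dot Q_0/2<1/2$. Equation (4) gives $\dot X/X=2c-\frac12(3+\theta)X-\sigma/P$. It is therefore equivalent to the pair

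$$\frac1X=\Big\langle\frac{3+\theta}2+\frac{\sigma}{PX}\Big\rangle,\qquad \frac{\dot P}P=\frac X2(1-\theta)-\frac\sigma P.\tag{6}$$

Finally, let $\mu=(P^2-Q^2)e^{2\Phi}$. Then $\dot\mu/\mu=X$, $\dot H=-2n/\mu$ and $\dot g/g=c-X/2$. With

$$q=\frac{\dot n}n,\qquad B=c+\frac X2-q,\qquad\psi=\frac{|\dot H|}{2H},$$

we obtain the exact identities

$$\frac{\dot Y}Y=B-3\psi,\qquad \frac1{2\psi(\tau)}=\int_\tau^\infty\exp\Big(-\int_\tau^x(X-q)\Big)dx.\tag{7}$$

### 3.2 Sourceless wrapped D5

Two sourceless solutions serve for comparison. For both we write

$$n_0=Q_0\dot Q_0,\qquad q_0=\frac{\dot n_0}{n_0},\qquad j=\frac{\dot Q_0}{Q_0},\qquad b=2c-q_0 .$$

The first is the Klebanov-Strassler limit $\theta\to0$. Here $P\propto p$, where

$$p^3=\tfrac34(\sinh2\tau-2\tau),\qquad X_0=\frac{2\dot p}p=\frac4{3\dot Q_0}>\frac43,\qquad B_0=c+\frac{X_0}2-q_0 .$$

By (6), every regular solution has $X\le X_0$, and so $P/p$ is non-increasing.

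The second is the Maldacena-Núñez solution $P=\tau$, which we label by $M$. It has

$$\theta_M=\frac{Q_0^2}{\tau^2},\qquad \phi_M=\frac{j\,\theta_M}{1-\theta_M},\qquad X_M=\frac2{\tau(1-\theta_M)}=2c-2\phi_M .$$

Its logarithmic derivative $a=\dot\phi_M/\phi_M$ satisfies

$$a=q_0-X_M+2\phi_M=4\phi_M-b.\tag{8}$$

**Lemma 2.** The function $j$ decreases, and $j\ge1/\tau$. Both $\dot b$ and $\dot B_0$ are at least $1/(4\tau^2)$. The functions $\theta_M$ and $\phi_M$ increase to $1$ and $1/2$ respectively. Moreover,

$$a\ge\frac1{8(\tau+1/2)^2},\qquad X_M>1,\qquad X_M\theta_M\le2\phi_M .$$

The proof is in Appendix A, which also lists the few values of these functions that we need.

### 3.3 Large $h_1$

Large $\lambda$ is the Klebanov-Strassler limit [2]. We need it with errors that are uniform in $\tau$ and in the profile.

**Lemma 3.** For admissible $\sigma$ and large $\lambda$ the solution is regular, and $X=X_0+O(\lambda^{-1}e^{-\tau/3})$. Up to relative errors $O(1/\lambda)$,

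$$P=\lambda p,\qquad \mu=\lambda^2p^2,\qquad g^2=\lambda\dot p .$$

Also, $L_{\min}$ is bounded independently of $\lambda$, and it vanishes if $\sigma\to0$ at infinity. All constants depend only on $\tau_*$.

*Proof.* Near the origin $\theta=O(\tau^2)$, so (6) is a contraction for $X_0/X$ and $P/\lambda p$. This gives the local solution.

As long as $P\ge\lambda p/2$, both $\theta$ and $\sigma/P$ are $O(\lambda^{-1}\tau^2e^{-\tau/2})$. The first equation in (6) then gives $X-X_0=O(\lambda^{-1}c\,\tau^2e^{-\tau/2})$, which is integrable. The second gives $P=\lambda p\,(1+O(1/\lambda))$. The bound $P\ge\lambda p/2$ is thus never saturated, and the solution is global.

By (5), $\phi=O(\lambda^{-1}e^{-2\tau/3})$. So $\Phi$ and $H$ obey the same bound, and the formulas for $\mu$ and $g$ follow.

In the variable $y=\sqrt\lambda\,e^{\tau/3}$ we have $g\,d\tau\le C\,dy$ and $H\le C/y^2$. Therefore

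$$K(f)\le\int g\min(1,f^2H)\,d\tau\le C'f .$$

If $\sigma\to0$, then $H=o(y^{-2})$ and $K=o(f)$. ∎

## 4 Phase Transition

### 4.1 A universal threshold

At large $\lambda$ the sources contribute $O(1/\lambda)$ to $H$, while the colour branes contribute only $O(1/\lambda^2)$. Below $\tau_*$, the source term is constant. The variation of $H$ there comes from the colour branes alone, so the shape of $L(\tau_0)$ does not depend on the profile.

To describe this shape, define

$$u=\int_0^\tau\frac{n_0}{p^2}\,dx,\qquad m=\frac{\sqrt{\dot p}}{\dot u},\qquad 
\ell(\tau_0)=\int_{u_0}^{u_*}\frac{m\,du}{\sqrt{u-u_0}}.$$

Subscripts $0$ and $*$ on $u$ and $m$ refer to $\tau_0$ and $\tau_*$. Note that $\dot m/m=B_0$. The slope of $\ell$ is

$$J(\tau_0,\tau_*)=\frac{\partial\ell}{\partial u_0}=\int_{\tau_0}^{\tau_*}\frac{\dot m\,d\tau}{\sqrt{u-u_0}}-\frac{m_*}{\sqrt{u_*-u_0}}.\tag{9}$$

It increases strictly with $\tau_*$, because

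$$\frac{\partial J}{\partial u_*}=\frac{m_*}{2(u_*-u_0)^{3/2}}>0 .$$

We can therefore define

$$\tau_c=2\rho_c=\sup\{\tau_*:\ J(\tau_0,\tau_*)\le0\text{ for all }0<\tau_0<\tau_*\}.$$

For $\tau_*<\tau_c$ the function $J$ is negative everywhere, and for $\tau_*>\tau_c$ it is positive somewhere. Appendix B shows that

$$1\le\rho_c<1.85 .$$

In particular, the value $\rho_*=2$ used for the single transition in [7] lies above the threshold.

**Theorem 1.** Let $S$ be any admissible profile with $\rho_*>\rho_c$. For all large $h_1$ there is a transition, at a length of at least a constant times $\sqrt{h_1}$.

*Proof.* Let $I=\int_0^\infty(\sigma/p)\,d\tau>0$. For $\tau_0<\tau\le\tau_*$, Lemma 3 and (5) give

$$H=\frac{2I}\lambda(1+o(1)),\qquad H_0-H=\frac2{\lambda^2}(u-u_0)(1+o(1)).\tag{10}$$

So the range $\tau\le\tau_*$ contributes $\sqrt{2\lambda}\,I\,\ell(\tau_0)(1+o(1))$ to (1), uniformly in $\tau_0$. The remaining range contributes at most

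$$C\sqrt\lambda\int_{\tau_*}^\infty e^{-\tau/3}\Big(u_*-u_0+\lambda\int_{\tau_*}^\tau\frac\sigma p\Big)^{-1/2}d\tau .$$

For fixed $\tau_0<\tau_*$, this is $o(\sqrt\lambda)$ by dominated convergence. Hence

$$\frac{L(\tau_0)}{\sqrt{2\lambda}\,I}\longrightarrow\ell(\tau_0).$$

Since $\tau_*>\tau_c$, there are $\tau_a<\tau_b<\tau_*$ with $\ell(\tau_a)<\ell(\tau_b)$. Then $L(\tau_a)<L(\tau_b)$ for large $\lambda$. Put

$$L_-=\tfrac12\sqrt{2\lambda}\,I\inf_{\tau_0\le\tau_b}\ell(\tau_0).$$

For large $\lambda$ this exceeds $L_{\min}$, and every string of length $L_-$ has $\tau_0>\tau_b$. Lemma 1 applies with any sufficiently large $L_+$. ∎

### 4.2 Below the threshold

To show that $\rho_c$ cannot be lowered, we must control all strings, including those whose tip is close to the onset of the sources.

**Theorem 2.** Let $0<\rho_*<\rho_c$ and $0<N_f\le2N_c$, and take

$$S=\tanh^4\big(2(\rho-\rho_*)\big)\,e^{-4(\rho-\rho_*)/3}\qquad(\rho\ge\rho_*).$$

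For all large $h_1$ the length $L(\rho_0)$ is strictly decreasing, so there is no transition.

*Proof.* Write $s=\tau-\tau_*$.

*Away from the onset.* We claim that for any $s_0>0$ and large $\lambda$, $\dot Y<0$ on $s\ge s_0$.

As $\tau\to\infty$, the logarithmic derivatives of $\sigma P$ and $Q\dot Q$ both tend to zero, and $X\to4/3$. These limits are uniform in large $\lambda$. By (7), $3\psi-B\to2-5/3>0$.

On compact subsets of $s>0$, put $T=\tanh s$. As $\lambda\to\infty$,

$$B\to c+\frac23-\frac{4(1-T^2)}T,\qquad \psi\to\frac{\sigma/p}{2\int_\tau^\infty\sigma/p}\ge\frac23T^4 .$$

The last inequality holds because $e^{-2\tau/3}/p$ decays at a rate of at least $4/3$. Since $c\le1/T$, the limit of $3\psi-B$ is at least

$$\frac1T\Big(3-\frac23T-4T^2+2T^5\Big).$$

This is positive, as $4T^2-2T^5<2.1$ on $[0,1]$. The claim follows.

*The onset layer.* For $0\le s\le s_0$, with $s_0$ small, $n$ is comparable to $1+\lambda s^4$, and $\dot n$ is at least a constant times $\lambda s^3$. Also $\dot Y/Y\le C-q$. After shrinking $s_0$, we conclude that $\dot Y<0$ for all $s\ge s_1=C'\lambda^{-1/3}$. By (3), it remains to treat $\tau_0<\tau_*+s_1$.

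Put $s_2=\lambda^{-2/9}$, so that

$$\lambda s_1^4\to0,\qquad\lambda s_2^4\to\infty,\qquad\lambda s_2^5\to0 .$$

Divide $Y$ by the constant $\frac\pi2\lambda^{5/2}H(\tau_*)^{3/2}$. The three limits give, respectively:

- For $\tau\le\tau_*+s_1$, the estimates (10) hold and $Y=m(1+o(1))$.
- At $s=s_2$ we have $Y=o(1)$.
- On $0\le s\le s_2$, the function $H$ changes by $o(\lambda^{-2})$.

*The sign of $dL/d\tau_0$.* Normalise the second integral in (3) using (10), and split it into four ranges.

- On $\tau\le\tau_*$ we have $\dot Y/Y=B_0+o(1)$, which reproduces the integral in (9).
- On $0\le s\le s_1$ we have $\dot Y\le CY$, so the contribution is at most $O(\sqrt{s_1})$.
- On $s_1\le s\le s_2$, $Y$ falls monotonically from $m_*+o(1)$ to $o(1)$. The contribution is at most $-(m_*-o(1))/\sqrt{(u_*-u_0)_++o(1)}$.
- On $s\ge s_2$ the contribution is negative.

Suppose that $dL/d\tau_0\ge0$ along a sequence with $\lambda\to\infty$. We may assume $\tau_0\to\bar\tau\in[0,\tau_*]$. If $0<\bar\tau<\tau_*$, the upper limit of the normalised integral is at most $J(\bar\tau,\tau_*)<0$. If $\bar\tau=\tau_*$, the third range drives it to $-\infty$. If $\bar\tau=0$, the first range does so, because $B_0\sim-1/\tau$ and $m\sim\text{const}/\tau$ near the origin. Each case is a contradiction. ∎

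### 4.3 Profiles with no transition for any $h_1$

Theorem 2 leaves room for a transition at intermediate $h_1$. To exclude this too, fix $0<\tau_*<1$. Let $\chi$ be smooth and non-decreasing, equal to $0$ exactly on $[0,\tau_*]$, and equal to $1$ for $\tau\ge1$. Consider

$$\sigma=\varepsilon\,\frac{\chi\,n_0}{(1+\gamma\tau)\,p}.\tag{11}$$

This profile meets the requirements of [7]. It vanishes to all orders at $\rho_*$, and it decays like $(\sinh4\rho-4\rho)^{-1/3}$, the tail preferred there.

**Theorem 3.** There are $\gamma>0$ and $\varepsilon_0>0$ with the following property. For $0\le\varepsilon<\varepsilon_0$ and every regular solution with the profile (11), $L(\rho_0)$ is strictly decreasing.

The case $\varepsilon=0$ is the whole baryonic branch. The difficulty is that near the critical value of $h_1$, the solution follows the Maldacena-Núñez one over an arbitrarily long range. There $\dot Y/Y$ is only of order $-1/\tau^2$, so all errors must be controlled to that order.

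*Proof.* We show that $3\psi>B$ everywhere. Put $\delta=\varepsilon(2+\tau)^{-2}$. (If $\varepsilon=0$, use any small positive number in its place in $\delta$.) All implied constants are independent of $\lambda$, of small $\varepsilon$ and of $\gamma\le1$.

From the formula for $Q$ and from $P>Q$,

$$\frac\sigma P=O(\delta),\qquad\frac{\dot Q}Q=j+O(\delta),\qquad\frac d{d\tau}\ln(Q\dot Q)=q_0+O(\delta).$$

Equation (6) then gives $X\ge1/2$ and $1/X=\frac12\langle3+\theta\rangle+O(\delta)$. All these errors vanish for $\tau\le\tau_*$.

*Step 1: comparison with $P=\tau$.* Let $v=1-\theta/\theta_M$. Subtracting the equations (6) for the two solutions gives

$$\frac{\dot v}{1-v}=X\Big(\theta_Mv+\frac1\tau\langle\theta_Mv\rangle\Big)+O(\delta),\tag{12}$$

again with no error for $\tau\le\tau_*$. For $x\le\tau$ we have

$$\frac{\sinh^2x}{\sinh^2\tau}\le\frac x\tau\,e^{x-\tau},\qquad\delta(x)\le e^{\tau-x}\delta(\tau).$$

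Since $\theta_M$ increases, it follows that

$$\frac1\tau\langle\theta_M\delta\rangle\le\frac12\theta_M\delta.\tag{13}$$

Choose a constant $A$ such that $\frac12X\theta_MA\delta$ exceeds the error in (12). Let $\tau_1\in[0,\infty]$ be the first point where $|v|\ge A\delta$. If $v(\tau_1)>0$, then (12) and (13) force $v$ to increase from $\tau_1$ on. If $v(\tau_1)<0$, they force it to decrease from $\tau_1$ on. The second case is impossible, because $\theta<1$ gives $v>1-1/\theta_M\to0$.

Hence $v=\bar v+O(\delta)$, where $\bar v=v\,\mathbf 1_{\tau\ge\tau_1}$ is non-decreasing with values in $[0,1)$. For $\tau\ge1$ we obtain

$$X=X_M(1+\eta)+O(\delta),\qquad \eta=\frac{\langle\theta_M\bar v\rangle}{\langle3+\theta_M(1-\bar v)\rangle}\le\frac{\theta_M}3.\tag{14}$$

The ratio $\eta/(1+\eta)$ is a weighted mean over $[0,\tau]$ of the non-decreasing function $\theta_M\bar v/(3+\theta_M)$, with weight $(3+\theta_M)\sinh^2x$. So $\eta$ is non-negative and non-decreasing.

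*Step 2: the source term.* Let $\omega=\sigma P/n$, so that $0\le\omega\le\min(1,2\varepsilon P/p)$. From (6) and (11),

$$q=q_0+\omega\frac{\dot\chi}\chi-\zeta-\frac\omega2\big(X_0-X(1-\theta)\big)+O(\delta),\qquad\zeta=\frac{\omega\gamma}{1+\gamma\tau}.$$

For $\tau\ge\tau_*$ the bracket is $O(\theta+\langle\theta\rangle+\delta)$. Since $P/p$ is non-increasing and $\theta P\le Q_0$,

$$\omega(\theta+\langle\theta\rangle)\le2\varepsilon\big(Q_0/p+\langle Q_0/p\rangle\big)=O(\delta).$$

Therefore

$$q=q_0+\omega\frac{\dot\chi}\chi-\zeta+O(\delta),\qquad0\le\zeta\le\gamma.\tag{15}$$

For $\tau\ge3/2$ we need the stronger bound

$$\zeta\le C\gamma\eta+O(\delta).\tag{16}$$

Let $A'=2\sup_{\tau\ge3/2}p(\tau)/p(\tau-1)$. If $P(\tau)\le A'\tau$, then $\omega=O(\delta)$. Otherwise $P(x)\ge2x$ on $[\tau-1,\tau]$, again because $P/p$ is non-increasing. Then $\bar v\ge3/4$ on this interval, and $\eta(\tau)$ is bounded below by a positive constant. In both cases (16) holds.

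*Step 3: a lower bound on $\psi$.* For $x\ge\tau\ge1$, equations (8), (14) and (15), together with $X_M>1$, give

$$(X-q)(x)\ge2\phi_M(x)-a(x)+\eta(\tau)-C\delta(\tau).$$

Insert this in (7) and change variable to $t=2\int_\tau^x\phi_M$. As $0.2<\phi_M<0.5$ in this range, $t\le x-\tau\le5t/2$. Thus

$$\frac1{2\psi}\le\frac1{2\phi_M}\int_0^\infty e^{-t(1+\eta-5C\delta/2)}dt,\qquad\text{so}\qquad\psi\ge\phi_M(1+\eta)-O(\delta).$$

The same three equations give $B\le3\phi_M-a+\frac12\eta X_M+\zeta+O(\delta)$. Combining the two bounds, for $\tau\ge1$,

$$3\psi-B\ge a+\eta\Big(3\phi_M-\frac{X_M}2\Big)-\zeta-O(\delta).\tag{17}$$

*Step 4: positivity.* We use Lemma 2 and the values in Appendix A.

- For $\tau\ge3/2$, the bracket in (17) equals $4\phi_M-c>0.01$. It absorbs the first term of (16) if $\gamma$ is small. The term $a$ absorbs $O(\delta)$ if $\varepsilon$ is small.
- For $1\le\tau\le3/2$, we use $\frac12\eta X_M\le\frac16\theta_MX_M\le\frac13\phi_M$. The right side of (17) is then at least $\frac{11}3\phi_M-b-\gamma-O(\delta)>0.07-\gamma-O(\delta)$.
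- For $\tau\le1$, equation (15) and $X\le X_0$ give $B\le B_0+\gamma+O(\delta)<-0.2+\gamma+O(\delta)$, while $\psi>0$.

So for small $\gamma$ and $\varepsilon$ we have $\dot Y<0$ everywhere, and the theorem follows from (3). ∎

## 5 Multiple Phase Transitions

We now fix any $\tau_*>0$, take $\lambda$ large, and use the radius $r=e^{\tau/3}$. The constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $\tau_*$. Put $N=\sigma r^2$. For $\tau\ge\tau_*$, Lemma 3 and (5) give

$$g\,d\tau\asymp\sqrt\lambda\,dr,\qquad -dH\asymp\frac{n\,dr}{\lambda^2r^5},\qquad\lambda N\lesssim n\lesssim\lambda N+\tau.\tag{18}$$

Suppose that $N$ is non-decreasing and that $N\ge\tau/\lambda$ for $r\ge r_0$. Then

$$L(r_0)\asymp\int_{r_0}^\infty\frac{V(r)\,dr}{\sqrt{V(r_0)-V(r)}},\qquad V(r)=\int_r^\infty\frac{N\,dr'}{r'^5}.$$

For an upper bound we use $V(r_0)-V(r)\ge\frac14N(r_0)(r_0^{-4}-r^{-4})$. For a lower bound we keep only $r\le2r_0$. The result is

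$$\frac{r_0^3\,V(2r_0)}{\sqrt{N(2r_0)}}\ \lesssim\ L(r_0)\ \lesssim\ \frac{r_0^2}{\sqrt{N(r_0)}}\int_{r_0}^\infty\frac{N\,dr}{r^4}.\tag{19}$$

### 5.1 Tumbling profiles

The two-step profile of [7] suggests a staircase. To keep every transition on the ground state, we make the step heights hierarchical.

**Theorem 4.** For every $\rho_*>0$ and every integer $M\ge1$, there is a smooth non-decreasing profile with $N_f=N_c$ and $S(\infty)=1$ that has at least $M$ transitions for all large $h_1$.

*Proof.* Take large numbers $R$ and $\Lambda$. For $k=1,\dots,M+1$ set

$$r_k=\bar r\,R^{\,1-2^{M+1-k}},\qquad\sigma_k=\tfrac12\Lambda^{k-M-1},$$

with $\bar r$ fixed by $r_1=e^{\tau_*/3}$. Then $r_{M+1}=\bar r$ and $r_{k+1}^2=R\,r_k\bar r$. Let $\sigma=\sigma_k$ on $[2r_k,r_{k+1}]$, where $r_{M+2}=\infty$. Interpolate smoothly and monotonically, starting from $\sigma(r_1)=0$. We choose first $R$, then $\Lambda\ge\bar r$, and then $\lambda\ge1/\sigma_1$.

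For $r_0\ge2r_1$, the upper bound in (19) gives

$$L(r_0)\lesssim\min(1,r_0/\bar r)\,\sigma(r_0)^{-1/2}.\tag{20}$$

We also have $V\gtrsim\bar r^{-2}$ for $r\le\bar r$. So, for $k=1,\dots,M$,

$$L(2r_k)\lesssim\frac{r_k}{\bar r\sqrt{\sigma_k}},\qquad L\Big(\frac{r_{k+1}}2\Big)\gtrsim\frac{r_{k+1}^2}{\bar r^2\sqrt{\sigma_k}}=\frac{R\,r_k}{\bar r\sqrt{\sigma_k}}.$$

For large $R$, each of the $M$ steps therefore contains a pair of points $2r_k<r_{k+1}/2$ as required by Lemma 1.

It remains to separate the transitions. Let

$$L_k=\Lambda^{-1/4}\sigma_k^{-1/2}=\Lambda^{1/4}\sigma_{k+1}^{-1/2}.$$

If $r_0\ge2r_{k+1}$, then (20) gives $L(r_0)<L_k$ for large $\Lambda$.

If $r_0\le r_{k+1}/2$, restrict (1) to $[r_{k+1}/2,r_{k+1}]$. There $H\gtrsim1/(\lambda\bar r^2)$ and $H_0-H\lesssim\sigma_k/\lambda$, by (10) and (18). So $L(r_0)\gtrsim\bar r^{-2}\sigma_k^{-1/2}$, which exceeds $L_k$ for large $\Lambda$.

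Every string of length $L_k$ thus has $r_{k+1}/2<r_0<2r_{k+1}$. Also $L_M>L_{\min}$ for large $\Lambda$. Lemma 1 now gives a transition in each of the disjoint intervals

$$(L_M,L_{M-1}),\ \dots,\ (L_2,L_1),\ (L_1,\infty).\qquad∎$$

### 5.2 Infinitely many transitions

A staircase in $N$ can be continued for ever while the profile itself decays.

**Theorem 5.** For every $\rho_*>0$ there is a smooth admissible profile, tending to zero in the UV, that has infinitely many transitions for all large $h_1$. They accumulate at $L=0$.

*Proof.* Choose a smooth non-decreasing $N\le r$ that vanishes exactly for $\tau\le\tau_*$ and equals $R^k$ on $[2R^k,R^{k+1}]$ for all large $k$. Then $\sigma\le1/r$, so $L_{\min}=0$. Since $N\ge r/R$ at large $r$, the bounds (19) apply there.

Take $r_a=R^{k+3/4}$ and $r_b=\frac12R^{k+1}$. We have

$$\int_{r_a}^\infty\frac{N\,dr}{r^4}\lesssim R^{-2(k+1)},\qquad V(2r_b)\gtrsim R^{-3(k+1)} .$$

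Then (19) gives

$$L(r_a)\lesssim R^{-1/2}R^{-k/2},\qquad L(r_b)\gtrsim R^{-k/2}.$$

Fix $R$ so large that $r_a<r_b$ and $L(r_a)<L(r_b)$ for all large $k$.

Given any $L_+>0$, choose $k$ such that $r_a$ lies beyond all ground states of length $L_+$. Then choose a positive $L_-<L_+$ smaller than the length of every string with $r_0\le r_b$. Lemma 1 gives a transition in $(L_-,L_+)$. Since $L_+$ was arbitrary, the transitions accumulate at zero. ∎

## 6 Conclusions

At large $h_1$, the transition found in [7] is governed by a single function $\ell$, which depends on the sources only through $\rho_*$. This explains why it appeared for every profile tried there. The same function shows that the mechanism needs $\rho_*>\rho_c$, and Theorem 3 shows that for small $\rho_*$ there can be no transition at all. The suggestion that any number of transitions can be produced is correct, and the number can even be infinite.

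The results have some limits. Theorems 1 and 2 concern large $h_1$, while Theorem 3 covers all $h_1$ but needs small $N_f/N_c$. Below $\rho_c$, other features of a profile can still cause transitions, as Theorem 4 shows. Our counts of transitions are lower bounds. The profile of Theorem 5 decays more slowly than $e^{-4\rho/3}$, so its UV is not of Klebanov-Strassler type. As in [2, 7], the profiles are taken as input and are not derived from kappa-symmetric embeddings. Whether the bump profile is free of transitions for every $h_1$ when $\rho_*<\rho_c$ remains open.

## A The sourceless functions

Here we prove Lemma 2. Let $z=\ddot Q_0/\dot Q_0$ and $G=j\sinh\tau$. From $\ddot Q_0=2Q_0/\sinh^2\tau=2-2c\dot Q_0$ we get

$$z=\frac2{j\sinh^2\tau},\qquad\dot j=\frac2{\sinh^2\tau}-j^2,\qquad\dot z=\frac2{\sinh^2\tau}-z^2-2cz,$$

$$X_0=\tfrac43c+\tfrac23z,\qquad b=2c-j-z,\qquad B_0=\tfrac53c-j-\tfrac23z .$$

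Next,

$$G=\frac{\sinh\tau\cosh\tau-\tau}{\tau\cosh\tau-\sinh\tau}\ge2,$$

because the coefficients of $\tau^{2k+1}/(2k+1)!$ in the numerator and denominator are $4^k$ and $2k$. Hence $j$ decreases. Convexity of $Q_0$ gives $j\ge1/\tau$, so $\theta_M$ increases.

Differentiating $b$ and $B_0$, we find

$$\dot b\,\sinh^2\tau=G^2+\frac{4\cosh\tau}G+\frac4{G^2}-6,\qquad \dot B_0\sinh^2\tau=G^2+\frac{8\cosh\tau}{3G}+\frac8{3G^2}-5 .$$

Replace $\cosh\tau$ by $1$ and subtract $G^2/4$. Both right sides then vanish at $G=2$ and increase with $G$. So $\dot b$ and $\dot B_0$ are at least $j^2/4\ge1/(4\tau^2)$.

By (8), $\dot a=4\phi_Ma-\dot b$. At infinity $\phi_M\to1/2$ and $a\to0$, so

$$a(\tau)=\int_\tau^\infty\dot b(x)\exp\Big(-4\int_\tau^x\phi_M\Big)dx>0 .$$

Thus $\phi_M$ increases to $1/2$, and $X_M=2c-2\phi_M>1$. Jensen's inequality now gives

$$a\ge\int_0^\infty\frac{e^{-2t}\,dt}{4(\tau+t)^2}\ge\frac1{8(\tau+1/2)^2}.$$

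Finally, $X_M\theta_M=2\phi_M/(\tau j)\le2\phi_M$. ∎

The closed forms above give the following values, to three decimals. We also use $j(3.7)=0.367$.

| $\tau$ | $c$ | $j$ | $z$ | $b$ | $B_0$ | $\phi_M$ |
|---|---|---|---|---|---|---|
| 1 | 1.313 | 1.881 | 0.770 | −0.025 | −0.206 | 0.204 |
| 1.5 | 1.105 | 1.178 | 0.375 | 0.657 | 0.414 | 0.280 |
| 2 | 1.037 | 0.824 | 0.185 | 1.066 | 0.782 | 0.334 |
| 2.5 | 1.014 | 0.616 | 0.089 | 1.322 | 1.014 | 0.372 |

## B Locating the threshold

The decay rate of $\dot u$ is

$$\kappa=-\frac{\ddot u}{\dot u}=X_0-q_0=\tfrac43c-j-\tfrac13z=B_0-\tfrac13c+\tfrac13z .$$

### B.1 Upper bound

Take $\tau_0=2.5$ and $\tau_*=3.7$, and write $t=\tau-\tau_0$. On this interval $B_0>1$, and $\kappa<\frac43\coth2.5-j(3.7)<1$. It follows that

$$\dot m\ge m_0e^t,\qquad\frac{u_*-u_0}{u-u_0}\ge\frac{1-e^{-1.2}}{1-e^{-t}} .$$

Rearranging (9),

$$\frac{\sqrt{u_*-u_0}}{m_0}\,J=\int_{\tau_0}^{\tau_*}\frac{\dot m}{m_0}\Big(\sqrt{\frac{u_*-u_0}{u-u_0}}-1\Big)d\tau-1\ \ge\ y\tanh y-1,$$

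where $\cosh y=e^{0.6}$. The last integral is evaluated by substituting $e^t=\cosh^2x$. Since $y\tanh y=1.009\ldots$, we have $J>0$. Hence $\tau_c<3.7$.

### B.2 Lower bound

Take $\tau_*=2$, and let $m'=dm/du=B_0m/\dot u$. Where $B_0>0$ we have $1<\tau\le2$. There the derivative of $m'$ has the sign of

$$\dot B_0+B_0(B_0+\kappa)\ \ge\ \frac1{16}+B_0\Big(2B_0-\frac c3\Big)\ \ge\ \frac1{16}-\frac{c^2}{72}>0 .$$

So the positive part of $m'$ is non-decreasing. The kernel $(u-u_0)^{-1/2}$ is decreasing, and Chebyshev's integral inequality applied to (9) gives

$$J\le\frac{2(m_*-m_{\min})-m_*}{\sqrt{u_*-u_0}},$$

where $m_{\min}$ is the minimum of $m$. Since $B_0$ increases and $B_0(1)<0$,

$$\ln\frac{m_*}{m_{\min}}\le\tfrac12B_0(1.5)+\tfrac12B_0(2)<0.61<\ln2 .$$

Hence $J<0$ for all $\tau_0$, and $\tau_c\ge2$.
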